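\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the Conley conjecture for cotangent bundles]
{A short proof of the Conley conjecture\\ for cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hein's theorem: a Hamiltonian on the cotangent bundle
of a closed manifold which is quadratic at infinity and has finitely many
one-periodic orbits has simple periodic orbits of arbitrarily large period.
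The proof combines the standard properties of an action selector with the fact
that a finite set is displaceable. It needs no index theory and no local Floer
homology, and degenerate orbits require no separate treatment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $B$ be a closed Riemannian manifold of positive dimension, which we may
take to be connected, and let $M=T^*B$ carry its canonical symplectic form. We
study smooth Hamiltonians $H\colon S^1\times M\to\R$, $S^1=\R/\Z$, which are
quadratic at infinity in the sense of \cite{AS}. This means that, for some
constants $h_0>0$ and $h_1,h_2\geq0$,
\begin{enumerate}
\item[\textbf{(H1)}]
$dH\bigl(p\frac{\partial}{\partial p}\bigr)-H\geq h_0\|p\|^2-h_1$,
\smallskip
\item[\textbf{(H2)}]
$\|\nabla_qH\|\leq h_2(1+\|p\|^2)$ and $\|\nabla_pH\|\leq h_2(1+\|p\|)$.
\end{enumerate}
Here $\nabla_q$ and $\nabla_p$ are the horizontal and vertical parts of the
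gradient. The flow of $H$ is not assumed to be complete, and fixed points of its
time-one map are understood as one-periodic orbits. Our purpose is to give a new
proof of the following theorem of Hein \cite[Theorem 1.1]{He}.

\begin{thm}[The Conley conjecture]\label{thm:conley}
Suppose that $H$ satisfies (H1) and (H2) and that its time-one map has finitely
many fixed points. Then, for every sufficiently large integer $k$, there is a
contractible $k$-periodic orbit of $H$ which is not an iterate of a one-periodic
orbit. In particular, every sufficiently large prime is the period of a simple
contractible periodic orbit.
\end{thm}

In \cite{He} the base is oriented and the argument is run for prime $k$; neither
restriction is needed here. Earlier results for convex Hamiltonians were
obtained by Lagrangian methods in \cite{Lo,Lu,Ma1}.

Hein's proof, like those of Hingston \cite{Hi} for tori and of Ginzburg
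\cite{Gi} for closed aspherical manifolds, has two cases. An index argument
going back to \cite{SZ} works unless some orbit is a symplectically degenerate
extremum. The remaining case is the hard one. In \cite{He} it requires a normal
form near the orbit, a direct sum decomposition of filtered Floer homology, and
the computation of a continuation map between model Hamiltonians. On tori this
case was simplified by Mazzucchelli \cite{Ma2}; see also \cite{BSWX} for a recent
treatment of such orbits.

The work closest to ours is that of Ginzburg and G\"urel \cite{GG}. They showed
that the mean spectral invariants of the iterates of a Hamiltonian on a closed
rational manifold never equal their limit, provided that all periodic orbits are
isolated and none is a symplectically degenerate maximum
\cite[Theorem 1.2]{GG}. \c{C}ineli \cite{Ci} gave a related argument using the
product in local Floer homology. In both papers symplectically degenerate maxima
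remain a separate case. We take from \cite{GG} the idea of deducing the Conley
conjecture from a strict inequality of this kind. What is new is a proof of the
inequality which applies to all isolated orbits alike, so that the hard case
does not arise.

By (H1), the function $H$ is bounded from below; see Section~\ref{sec:flows}.
Adding a constant changes only $h_1$, so \emph{we assume throughout that
$H\geq1$}. Let $\cP_k$ be the set of contractible $k$-periodic orbits of $H$
whose action, defined in \eqref{eq:action}, is positive.

\begin{thm}\label{thm:strict}
Let $H\geq1$ satisfy (H1) and (H2). There are real numbers $c_1,c_2,\dots$ with
the following properties.
\begin{enumerate}
\item[(i)] The sequence $c_k/k$ has a finite limit $c_\infty$.
\item[(ii)] If $\cP_k$ is finite, then $c_k$ is the action of an orbit in
$\cP_k$, and $c_k/k<c_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:conley}]
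Let $\Sigma$ be the finite set of actions of the one-periodic orbits of $H$,
contractible or not. Suppose that every orbit in $\cP_k$ is the $k$th iterate of
a one-periodic orbit. Then $\cP_k$ is finite. Since iteration multiplies the
action by $k$, part (ii) shows that $c_k/k$ lies in
$\Sigma\setminus\{c_\infty\}$. This finite set misses a neighborhood of
$c_\infty$, so by (i) there are only finitely many such $k$.
\end{proof}

\begin{rmk}
Floer theory enters only through Proposition~\ref{prop:selector}, which lists
the standard properties of the action selector for compactly supported
Hamiltonians. None of them refers to isolated or degenerate orbits. We use no
result of \cite{He} or of any other paper on the Conley conjecture.
\end{rmk}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes conventions and recalls the action selector.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:strict}, whose
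main step is Proposition~\ref{prop:gain}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonian flows}\label{sec:flows}

We write $\lambda=p\,dq$ and $\omega=d\lambda$, and identify $B$ with the zero
section. A Hamiltonian $F$ has the vector field $X_F$ given by
$i_{X_F}\omega=-dF$, the flow $\varphi_F^t$ and the time-one map $\varphi_F$. The
\emph{action} of a trajectory $x\colon[0,T]\to M$ of $F$ is
\begin{equation}\label{eq:action}
\A_F(x)=\int_0^TF(t,x(t))\,dt-\int_x\lambda=-\int_0^T DF(t,x(t))\,dt,
\end{equation}
where $DF:=dF\bigl(p\frac{\partial}{\partial p}\bigr)-F$. We call $x$
\emph{closed} if $x(0)=x(T)$. If $F$ is one-periodic in time, its closed
trajectories on $[0,k]$ are its $k$-periodic orbits.

Replacing $F$ by $\tau'(t)F(\tau(t),\cdot)$ reparametrizes the trajectories and
preserves their actions. We may therefore rescale any time interval to $[0,1]$.
We may also concatenate two flows smoothly, and the actions then add.

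Put $r=\|p\|$, and let $\partial_r$ denote the derivative along the rays in the
fibers. Then
\begin{equation}\label{eq:D}
DF=r^2\,\partial_r(F/r)\quad\text{for }r>0.
\end{equation}
Condition (H1) says that $DH\geq h_0r^2-h_1$. Along a trajectory of $H$ we have
$\nabla_tp=-\nabla_qH$, so (H2) gives $|\dot r|\leq h_2(1+r^2)$. Hence there are
$r_0,\kappa>0$ such that
\begin{equation}\label{eq:growth}
\partial_r(H/r)\geq h_0/2\quad\text{and}\quad DH\geq\kappa|\dot r|
\qquad\text{for }r\geq r_0,
\end{equation}
where the second inequality holds along trajectories of $H$. In particular,
$H/r\to\infty$ uniformly as $r\to\infty$, and $H$ is bounded from below.

\subsection{Periodic orbits and the action selector}

Let $\cG$ be the group of time-one maps of compactly supported smooth
Hamiltonians $F\colon[0,1]\times M\to\R$. For such an $F$, the actions of the
contractible closed trajectories form a nowhere dense set, the \emph{action
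spectrum}; see \cite{Sc,FS}.

\begin{prop}[\cite{FS,MVZ}]\label{prop:selector}
There is a function $c\colon\cG\to\R$ such that, for all $\phi,\psi\in\cG$ and
all compactly supported $F,G\colon[0,1]\times M\to\R$,
\begin{itemize}
\item[\textbf{(C1)}] $c(\varphi_F)=\A_F(x)$ for some contractible closed
trajectory $x$ of $F$;
\item[\textbf{(C2)}] $c(\varphi_F)-c(\varphi_G)\leq\max(F-G)$;
\item[\textbf{(C3)}] $c(\phi\psi)\geq c(\phi)+c(\psi)$;
\item[\textbf{(C4)}] $c(\psi^{-1}\phi\psi)=c(\phi)$;
\item[\textbf{(C5)}] $c(\varphi_F)\leq\max_{[0,1]\times B}F$.
\end{itemize}
\end{prop}

The function $c$ is the invariant $c_-$ of \cite[Section 2.2]{MVZ}, whose sign
conventions agree with ours. Thus $c(\phi)=-c_+(\phi^{-1})$, where $c_+$ is
Schwarz's subadditive selector \cite{Sc}, constructed on convex manifolds by
Frauenfelder and Schlenk \cite{FS}. Properties (C1)--(C4) are the usual
spectrality, continuity, triangle inequality and conjugation invariance. Property
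(C5) combines the inequality $c_-\leq\ell_-$ of \cite[Section 2.3]{MVZ} with the
bound $\ell_-(\varphi_F)\leq\max_{[0,1]\times B}F$ for the Lagrangian spectral
invariant $\ell_-$ of the zero section; see the summary in
\cite[Section 2.5]{MVZ}.

We need three simple consequences. The last is the well-known energy--capacity
inequality, and we recall its usual proof; cf.\ \cite{Os,FS}.

\begin{lemma}\label{lem:bump}
Let $\phi=\varphi_F$ with $F$ compactly supported, and let $\psi^s$, $s\in\R$, be
the flow of a compactly supported smooth function $\rho\colon M\to[0,1]$.
\begin{enumerate}
\item[(a)] The number $c(\phi\psi^s)$ depends continuously on $s$, and
$c(\phi)\leq c(\phi\psi^s)\leq c(\phi)+s$ for $s\geq0$.
\item[(b)] If $d\rho$ vanishes at every fixed point of $\phi\psi^s$, then
\[
c(\phi\psi^s)=\A_F(x)+s\rho(x(0))
\]
for some contractible closed trajectory $x$ of $F$.
\item[(c)] If $\theta(\supp\rho)\cap\supp\rho=\emptyset$ for some
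$\theta\in\cG$, then $c(\psi^s)\geq c(\theta^{-1})+c(\theta)$ for all $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\phi\psi^s$ is generated by $F+s\rho\circ(\varphi_F^t)^{-1}$, so (a)
follows from (C2).

It is also generated by the concatenation of $s\rho$ and $F$. Under the
hypothesis of (b), a closed trajectory of this concatenation first rests at a
critical point $z$ of $\rho$, which contributes $s\rho(z)$ to the action. It then
follows a closed trajectory of $F$ starting at $z$. Thus (b) follows from (C1).

In (c), neither $\theta\psi^s$ nor $\theta$ has a fixed point in $\supp\rho$. By
(b), all the numbers $c(\theta\psi^s)$ lie in the action spectrum of one
Hamiltonian generating $\theta$. This set is nowhere dense, so
$c(\theta\psi^s)=c(\theta)$ by (a). Now apply (C3) to
$\psi^s=\theta^{-1}(\theta\psi^s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:strict}}\label{sec:proof}

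\subsection{Outline of the proof}

Suppose that only finitely many fixed points of $\phi\in\cG$ have action near
$c(\phi)$. Compose $\phi$ with the time-$\delta$ map of a bump function which
equals one near these points. For small $\delta$ no fixed points are created, and
$c$ increases by exactly $\delta$. Over $m$ iterations the gain adds up to
$m\delta$. The cost of removing the $m$ perturbations, however, is bounded
independently of $m$, because they can be collected into one map supported in a
fixed displaceable set. This is carried out in Section~\ref{sec:gain}.

To apply it to $H$, we truncate $H$ in Section~\ref{sec:trunc} without creating
orbits in the relevant range of actions. Section~\ref{sec:end} combines the two
steps.

\subsection{The action selector under iteration}\label{sec:gain}

\begin{prop}\label{prop:gain}
Let $\phi=\varphi_F$ with $F$ compactly supported. Suppose that only finitely
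many contractible closed trajectories of $F$ have action in some open interval
$I$ containing $c(\phi)$. Then there are $\delta>0$ and $E\in\R$ such that
\[
c(\phi^m)\geq m\bigl(c(\phi)+\delta\bigr)-E\quad\text{for all }m\geq1.
\]
\end{prop}

\begin{proof}
Shrink $I$ so that all these trajectories have action exactly $c(\phi)$, and let
$P$ be the finite set of their initial points. Being contractible and having
action in $I$ are open conditions on a closed trajectory. Hence every fixed point
of $\phi$ close enough to $P$ belongs to $P$.

Take a compactly supported function with no critical points in $P$. Its flow for
a short time is a map $\theta\in\cG$ with $\theta(P)\cap P=\emptyset$. Thus $P$
has a compact neighborhood $V$ such that $\theta(V)\cap V=\emptyset$ and $\phi$
has no fixed points in $V\setminus P$. Choose a smooth $\rho\colon M\to[0,1]$
which is supported in $V$ and equals one on an open neighborhood $U$ of $P$. Let
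$\psi^s$ be its flow.

The map $\phi$ has no fixed points in the compact set $V\setminus U$, and for
small $\delta>0$ neither has $\phi\psi^\delta$. Fix such a $\delta$ with
$[c(\phi)-\delta,c(\phi)+\delta]\subset I$, and put
\[
g=\psi^\delta,\qquad\eta=\phi g.
\]
Since $d\rho=0$ outside $V\setminus U$, Lemma~\ref{lem:bump}(b) gives a
contractible closed trajectory $x$ of $F$ with $c(\eta)=\A_F(x)+\delta\rho(x(0))$.
By Lemma~\ref{lem:bump}(a), we have $c(\phi)\leq c(\eta)\leq c(\phi)+\delta$, and
so $\A_F(x)\in I$. It follows that $\A_F(x)=c(\phi)$ and $x(0)\in P$. Therefore
\[
c(\eta)=c(\phi)+\delta.
\]

Now write
\begin{equation}\label{eq:regroup}
\phi^m=(\eta g^{-1})^m
=\eta\,(g^{-1}\eta g)\,(g^{-2}\eta g^{2})\cdots(g^{-(m-1)}\eta g^{m-1})\,g^{-m}.
\end{equation}
By (C3), (C4) and Lemma~\ref{lem:bump}(c),
\[
c(\phi^m)\geq m\,c(\eta)+c(\psi^{-m\delta})
\geq m\bigl(c(\phi)+\delta\bigr)+c(\theta^{-1})+c(\theta).\qedhere
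\]
\end{proof}

\begin{rmk}
The use of \eqref{eq:regroup} together with the energy--capacity inequality is
borrowed from the construction of partial quasi-morphisms by Entov and
Polterovich \cite{EP}; cf.\ \cite[Theorem 1.3(v)]{MVZ}.
\end{rmk}

\subsection{The truncated Hamiltonians}\label{sec:trunc}

We say that $K\colon S^1\times M\to\R$ is \emph{constant at infinity} if it
equals a constant $K_\infty$ outside a compact set. To obtain such a function
from $H$, we first make it linear in $r$ and then, much farther out, constant.
This device is familiar from symplectic homology \cite{Vi}. The estimate in
Case~2 below is a form of the a priori bound on orbits in \cite{AS}.

\begin{lemma}\label{lem:trunc}
For every integer $k\geq1$ and every $L\geq1$ there is a smooth Hamiltonian $K$,
constant at infinity, such that
\begin{equation}\label{eq:squeeze}
\min(H,L)\leq K\leq H
\end{equation}
and every $k$-periodic orbit of $K$ with action in $(0,L)$ is an orbit of $H$
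with the same action.
\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon\R\to\R$ with $0\leq\chi'\leq1$, $\chi(u)=u$ for
$u\leq-1$ and $\chi(u)=0$ for $u\geq1$. Put $\chi_a(u)=a+\chi(u-a)$. This
function equals $u$ for $u\leq a-1$, equals $a$ for $u\geq a+1$, and never
exceeds $u$.

Recall that the lengths of the closed geodesics of $B$, including constant and
multiple ones, form a closed set of measure zero. We can therefore choose, in
this order,
\begin{itemize}
\item $R>r_0$ such that $\kappa(R-r_0)\geq kh_1$ and $H\geq L$ on $\{r=R\}$;
\item $a>\eps>0$ such that $H/r\leq a-1$ on $\{r_0\leq r\leq R\}$ and no closed
geodesic has length in $[k(a-\eps),ka]$;
\item $R'>R$ such that $H/r>a+1$ on $\{r\geq R'\}$;
\item $N>R'+1$ such that $\eps(N+1)-2a\geq L$.
\end{itemize}
Define
\[
K=\begin{cases}
H&\text{for }r\leq R,\\
\chi_N(r)\,\chi_a(H/r)&\text{for }r\geq r_0.
\end{cases}
\]
The two formulas agree on the overlap, and $K=aN$ for $r\geq N+1$. The factors in
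the second formula are positive and at most $r$ and $H/r$ respectively, so
$K\leq H$. By \eqref{eq:growth} they are nondecreasing in $r$, so $K\geq L$ for
$r\geq R$. This proves \eqref{eq:squeeze}.

It remains to show that a $k$-periodic orbit $x$ of $K$ which meets $\{r\geq R\}$
has action outside $(0,L)$.

\smallskip
\emph{Case 1: $x$ meets $\{r\geq R'\}$.} Near this set $K=a\chi_N(r)$. Hence $r$
is constant along $x$, and $x$ projects to a closed geodesic of speed
$v=a\chi_N'(r)\leq a$ and length $kv$. The choice of $a$ and $\eps$ forces
$v<a-\eps$, and thus $r>N-1$. Moreover, $v=0$ unless $r\leq N+1$. Consequently
\[
\A_K(x)=k\bigl(a\chi_N(r)-vr\bigr)\geq k\bigl(a(N-1)-(a-\eps)(N+1)\bigr)\geq L.
\]

\emph{Case 2: $x$ lies in $\{r<R'\}$.} For $r_0\leq r\leq R'$ the function
$K/r=\chi_a(H/r)$ is nondecreasing in $r$, so $DK\geq0$ there by \eqref{eq:D}. If
$x$ stays in $\{r\geq r_0\}$, this gives $\A_K(x)\leq0$. Otherwise an arc of $x$
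crosses the shell $\{r_0\leq r\leq R\}$, in which $K=H$. By \eqref{eq:growth},
this arc contributes at least $\kappa(R-r_0)\geq kh_1$ to $\int_0^kDK\,dt$. On
the rest of $x$ we have $DK\geq-h_1$, so again $\A_K(x)\leq0$.
\end{proof}

\subsection{The numbers $c_k$ and the strict inequality}\label{sec:end}

For $K$ constant at infinity, set
\[
c_k(K)=c(\varphi_K^k)+kK_\infty.
\]
Apply Proposition~\ref{prop:selector} to $K-K_\infty$ on the time interval
$[0,k]$. By (C1), the number $c_k(K)$ is the action of a contractible
$k$-periodic orbit of $K$. By (C2), it is nondecreasing in $K$. By (C3) and (C5),
\begin{equation}\label{eq:super}
c_{k+l}(K)\geq c_k(K)+c_l(K)\quad\text{and}\quad
c_k(K)\leq k\max_{S^1\times B}K.
\end{equation}
Define
\[
c_k=\sup\{c_k(K)\mid K\text{ is constant at infinity and }1\leq K\leq H\},
\]
and let $C=\max_{S^1\times B}H$. The constant Hamiltonian $1$ has $c_k(1)=k$, so
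every $c_k(K)$ in this supremum lies in $[k,kC]$.

Suppose that Hamiltonians $K_L$, $L\geq1$, are constant at infinity and satisfy
\eqref{eq:squeeze}. Each $K$ in the supremum is bounded, so $K\leq K_L$ for large
$L$. Hence
\begin{equation}\label{eq:limit}
c_l=\lim_{L\to\infty}c_l(K_L)\quad\text{for every }l\geq1.
\end{equation}
Together with \eqref{eq:super}, this gives $c_{k+l}\geq c_k+c_l$. By Fekete's
lemma, $c_k/k$ converges to some $c_\infty\in[1,C]$. This is part (i) of
Theorem~\ref{thm:strict}.

For part (ii), assume that $\cP_k$ is finite, and take $K_L$ from
Lemma~\ref{lem:trunc} for this $k$. For $L>kC$, the interval $(0,L)$ contains
$c_k(K_L)$, and every contractible $k$-periodic orbit of $K_L$ with action in
$(0,L)$ belongs to $\cP_k$. Thus $c_k(K_L)$ lies in the finite set
$\A_H(\cP_k)$. By \eqref{eq:limit}, we can fix $L>kC$ such that $K=K_L$ satisfies
\[
c_k=c_k(K)\in\A_H(\cP_k).
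\]
Proposition~\ref{prop:gain} applies to $\phi=\varphi_K^k$, with $I$ the interval
$(0,L)$ shifted by $-kK_\infty$. Adding $mkK_\infty$ to both sides of its
conclusion, we obtain
\[
c_{mk}\geq c_{mk}(K)\geq m(c_k+\delta)-E\quad\text{for all }m\geq1.
\]
Divide by $mk$ and let $m\to\infty$. Then $c_\infty\geq(c_k+\delta)/k>c_k/k$,
which completes the proof of Theorem~\ref{thm:strict}.\qed

\begin{rmk}
For the statement about primes in Theorem~\ref{thm:conley}, it suffices that $H$
have finitely many \emph{contractible} one-periodic orbits. Indeed, the estimate
of Case~2, applied to $H$ with $k=1$, confines all one-periodic orbits of
positive action to a compact set. These orbits have bounded length and so
represent finitely many conjugacy classes in $\pi_1(B)$. If the prime $k$ is not
the order of any of these classes, every iterated orbit in $\cP_k$ is an iterate
of an orbit in $\cP_1$. The proof of Theorem~\ref{thm:conley} then applies to
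these primes with $\Sigma=\A_H(\cP_1)$.
\end{rmk}

\end{document}
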